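\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddefine}[1]{{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\centerline{\LARGE\sf The Minimal Surfaces of the Cubic Lattice}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all discrete minimal surfaces made from faces of the cubic
lattice, answering a question of Goodman-Strauss and Sullivan, who treated
those containing every edge. There are five families. Each is given by an
explicit formula with uniquely determined parameters, and we find all the
overlaps between them. The classification extends to surfaces that cross or
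touch themselves. We also show that, for even $L$, the number of embedded
surfaces whose two sides have period $L$ is asymptotic to $6\cdot2^{L^2/2}$.
When the surfaces may touch themselves, the growth rate is instead that of
square ice.
\end{abstract}

\section{Introduction}

A \ddefine{cycle} is a set $P$ of square faces of the cubic lattice in
$\mathbb{E}^3$ for which every edge has even \ddefine{degree}, the degree
being the number of faces of $P$ containing that edge. If we triangulate the
faces and move one vertex, the gradient of area is
$-\frac12\sum\deg(e)\,e$, summed over the six edge vectors leaving that
vertex. So $P$ is \ddefine{minimal}, in the sense of Pinkall and
Polthier~\cite{PP}, exactly when the degree is constant along every lattice
line. A \ddefine{discrete minimal surface} is a minimal cycle which is an
embedded $2$-manifold, possibly disconnected or empty. Those which contain
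every edge are the \ddefine{cubic polyhedra}.

Goodman-Strauss and Sullivan~\cite{GS} proved that each cubic polyhedron
either belongs to a family $P_\sigma$, or arises from a member of a second
family $P_\tau$ through successive rounds of ``pushing towers'' followed by
``inserting slabs''. In their last section they asked for an extension to all
discrete minimal surfaces, gave examples, and observed that missing edges fill
out whole lines. We know of no later progress on this question. Related work
includes Rossman's periodic discrete minimal surfaces~\cite{Ros}, Lam's theory
in which cubic polyhedra appear as examples~\cite{Lam}, and the enumeration by
Gillispie and Gr\"unbaum~\cite{GG} of the vertex-transitive lattice surfaces
with five squares at each vertex (which are not minimal).

Our Main Theorem~\ref{mainthm} gives the complete list: a discrete minimal
surface is a union of parallel planes, a \emph{columnar} surface, a
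\emph{plaid}, a \emph{stack} or a \emph{weave}. Even for cubic polyhedra this
sharpens~\cite{GS}, since it replaces a sequence of operations by closed
formulas with unique parameters. Theorem~\ref{thm:pinch} then removes the
hypothesis of embeddedness and classifies all minimal cycles.
Theorem~\ref{thm:count} counts the periodic examples. We take from~\cite{GS}
the notions of crease, flange, screw, monkey-saddle and tower push, but our
proofs do not use their classification.

\subsection{Colorings and vertex configurations}

We index the cube $[i,i+1]\times[j,j+1]\times[k,k+1]$ by $(i,j,k)$, and use
$(x,y,z)$ for vertices. The lattice lines are written $(*,y,z)$, $(x,*,z)$ and
$(x,y,*)$, and are called $x$-lines, $y$-lines and $z$-lines. The
$z$-direction is vertical. Fixing one index of a cube gives a \ddefine{layer},
and fixing two gives a \ddefine{rod}. The eight cubes at a vertex form its
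\ddefine{block}. A \ddefine{cell} is a square $(i,j)$ of the planar lattice.

Since $\mathbb{E}^3$ is simply connected, a cycle is the set of faces
separating the two colors of a \ddefine{coloring} $s:\Z^3\to\F$ of the cubes.
This coloring is unique up to replacing $s$ by $s+1$, and every coloring gives
a cycle. In formulas for colors, integers are read modulo~$2$, and $\maj$
denotes the majority of three elements of $\F$.

\begin{lem}\label{lem:vertex}
A cycle is minimal if and only if each vertex is of one of these types:
\begin{itemize}
\item \ddefine{planar}: $s$ is an affine function of $i,j,k$ on the block, so
that $P$ is locally a union of zero, one, two or three lattice planes;
\item a \ddefine{screw}: after permuting the coordinates to make its
\ddefine{axis} vertical, $s=i+a$ on one horizontal half of the block and
$s=j+b$ on the other;
\item a \ddefine{monkey-saddle}: $s=\maj(i+a,j+b,k+c)$ on the block;
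\item a \ddefine{pinch}: two antipodal cubes of the block have one color, and
the remaining six have the other.
\end{itemize}
Here $a,b,c\in\F$ are constants.
\end{lem}

\begin{proof}
In each type, opposite edges have equal degree. Conversely, consider a vertex
in a minimal cycle. If a line through it has degree $0$, only the four faces
normal to this line can be present, and evenness forces all or none of them.
So the vertex is planar. If a line has degree $4$, apply the same argument to
the complementary cycle, whose coloring is $s+i+j+k$.

Otherwise the link of the vertex is a $2$-regular spanning subgraph of the
octahedron. If it consists of two triangles, they are opposite and we have a
pinch. If it is a hexagon, it cuts the octahedron into two triangulated
hexagons, so the cubes of either color form a tree with four nodes under face
adjacency. This tree is a star, giving a monkey-saddle, or a path with three
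mutually perpendicular steps, giving a screw.
\end{proof}

Thus a minimal cycle is embedded exactly when it has no pinch and no line of
degree~$4$. Its planar vertices are then \ddefine{empty} (no plane) or
\ddefine{flat} (one plane).

An edge of degree $2$ is a \ddefine{crease} if its faces are perpendicular and
a \ddefine{flange} if they are coplanar. Note that an edge is a crease exactly
when the four colors around it sum to $1$. By Lemma~\ref{lem:vertex}, a line
of degree $2$ in a minimal cycle consists entirely of creases or entirely of
flanges. We call it a \ddefine{crease line} or a \ddefine{flange line}. The
lemma also gives two rules that we use throughout.
\begin{itemize}
\item[(R1)] A planar vertex lies on no crease line. A screw lies on two, and
its axis is a flange line. Every other vertex lies on three.
\item[(R2)] A vertex is planar if and only if it lies on a line of degree $0$
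or $4$.
\end{itemize}
In particular, if there are no planar vertices then no two flange lines meet.

Three of the four cubes $(i,j,k)$ around a crease have the same color $m$. We
define the \ddefine{sign} of the crease to be $m+i$, $m+j$ or $m+k$, according
as it lies on an $x$-line, a $y$-line or a $z$-line. In the formulas for
screws and monkey-saddles, the creases in these directions have signs $a$, $b$
and (for a monkey-saddle) $c$. So in a minimal cycle without pinches, the sign
is constant along each crease line.

\begin{lem}\label{lem:two}
A vertex is a monkey-saddle or a vertical screw, with signs $a$ and $b$ in the
$x$- and $y$-directions, if and only if on its block
\begin{equation}\label{eq:two}
s=\maj\bigl(i+a,\;j+b,\;k+h(i,j)\bigr)
\end{equation}
for some function $h$. It is a screw exactly when $h$ differs on the two cells
where $i+a\ne j+b$.
\end{lem}

\begin{proof}
Only the values of $h$ on these two cells matter. If they agree, we obtain the
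two monkey-saddles with signs $a,b$. If they differ, one horizontal half is
colored by $i+a$ and the other by $j+b$, in either order.
\end{proof}

\subsection{Basic constructions}\label{sec:basic}

Any union of lattice planes is a minimal cycle. We now give four more
constructions. The first three have a distinguished \ddefine{direction}. We
take it to be vertical, but use the same names after permuting the
coordinates.

\paragraph{Columnar cycles.}
For each $k$, let $\lambda_k$ be one of the four functions $i$, $i+1$, $j$,
$j+1$. We require that functions of $i$ and functions of $j$ both occur. The
coloring
\[
s(i,j,k)=\lambda_k(i,j)
\]
is called \ddefine{columnar}. The vertices at height $k$ are flat if
$\lambda_k=\lambda_{k-1}$, lie on two crossing planes if
$\lambda_k=\lambda_{k-1}+1$, and are vertical screws otherwise. When functions
of $i$ and of $j$ alternate, we get the polyhedra $P_\sigma$ of~\cite{GS}.
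Their discrete Scherk surface has $\lambda_k=i$ for $k<0$ and $\lambda_k=j$
for $k\ge0$.

\paragraph{Plaids.}
Let $u,v:\Z\to\F$ be sequences, each neither constant nor alternating. Thus
\begin{equation}\label{eq:AB}
A=\{x:u(x-1)=u(x)\},\qquad B=\{y:v(y-1)=v(y)\}
\end{equation}
are nonempty proper subsets of $\Z$. A \ddefine{run} of a sequence is a
maximal interval, possibly infinite, on which it is constant. The product of a
run of $u$ and a run of $v$ is a \ddefine{rectangle} of cells. It is
\ddefine{even} if $u=v$ there, and \ddefine{odd} otherwise. At each
\ddefine{corner}, that is, each point $(x,y)$ with $x\notin A$ and
$y\notin B$, two even and two odd rectangles meet in checkerboard fashion.
Given an $\F$-valued function $h$ which is constant on each rectangle, put
\begin{equation}\label{eq:plaid}
s(i,j,k)=\begin{cases}
i+j+h(i,j)&\text{if }u(i)=v(j),\\
k+h(i,j)&\text{if }u(i)\ne v(j).
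\end{cases}
\end{equation}

\begin{lem}\label{lem:plaid}
The coloring \eqref{eq:plaid} is minimal if and only if, at every corner, $h$
differs on the two even rectangles or on the two odd ones. It is minimal
without pinches if and only if $h$ always differs on the even ones. When it is
minimal, its set of planar vertices is $A\times B\times\Z$. Those over odd
rectangles are flat, and those over even rectangles lie on two crossing
planes.
\end{lem}

\begin{proof}
Consider a vertex $(x,y,z)$. If $x\in A$ and $y\in B$, its block lies over a
single rectangle, and the vertex is planar as described. If $x\in A$ and
$y\notin B$, one half of the block is colored by $i$ and the other by $k$, up
to constants. This is a screw, and the case $x\notin A$, $y\in B$ is
symmetric.

At a corner, the color is constant on the two vertical rods over the even
cells, and alternates on the other two. The even cells have the same value of
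$i+j$ modulo $2$. If $h$ differs on them, the block has the
form~\eqref{eq:two}. If $h$ agrees on them but differs on the odd cells, we
have a pinch. If it agrees on both pairs, the two vertical edges have degrees
$0$ and $4$.
\end{proof}

A \ddefine{plaid} is a coloring \eqref{eq:plaid} in which $h=u$ on the even
rectangles. The value of $h$ on each odd rectangle is arbitrary. By the lemma,
every plaid is minimal and has no pinches. The last example in~\cite{GS} is a
plaid with $A=B=3\Z$.

\paragraph{Stacks.}
A \ddefine{sieve} is a set of cells containing exactly one of the four cells
at each point of $\Z^2$. For $p,q\in\{0,1\}$ and arbitrary functions
$f:q+2\Z\to\F$ and $g:p+2\Z\to\F$, we have the row and column sieves
\[
R(q,f)=\{(i,j):j\equiv q,\ i\equiv f(j)\},\qquad
C(p,g)=\{(i,j):i\equiv p,\ j\equiv g(i)\},
\]
with congruences modulo $2$. Constant $f$ or $g$ gives the four cosets of
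$2\Z^2$, which are the only sieves of both kinds. The first assertion below is
the classical description of tilings of the plane by translates of a square
(compare~\cite{Kel}).

\begin{lem}\label{lem:sieve}
Every sieve is a row sieve or a column sieve. The sieves $R(q,f)$ and
$R(q',f')$ are disjoint exactly when $q'\ne q$, or $q'=q$ and $f'=f+1$; the
same holds for column sieves. A row sieve and a column sieve always meet if
neither is a coset.
\end{lem}

\begin{proof}
If a sieve $H$ misses an entire column, it contains alternate cells of both
neighboring columns, misses the next two, and so on. It is then a column
sieve, and similarly for rows. If $H$ is invariant under translation by
$(2,0)$, it misses any row next to one that it meets. Otherwise, after a
reflection, there is $(i,j)\in H$ with $(i+2,j)\notin H$. In a vertical strip
of width two, the rows alternately meet and miss $H$. The strips over
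$\{i,i+1\}$ and $\{i+1,i+2\}$ are out of phase, so $H$ misses column $i+1$.

The second assertion is immediate. For the third, if $f$ and $g$ are
nonconstant, choose $j$ with $f(j)=p$ and $i$ with $g(i)=q$. Then $(i,j)$ lies
in both $R(q,f)$ and $C(p,g)$.
\end{proof}

Given $c\in\F$ and sieves $H_k$ with $H_k\cap H_{k+1}=\emptyset$ for all
$k\in\Z$, we define a \ddefine{stack} by
\begin{equation}\label{eq:stack}
s(i,j,k)=k+c+\mathbf{1}_{H_k}(i,j).
\end{equation}
Lemma~\ref{lem:sieve} lists all the possible steps from $H_k$ to $H_{k+1}$.
The polyhedra $P_\tau$ of~\cite{GS} are the stacks made of cosets, and a step
from $R(q,f)$ to $R(q,f+1)$ is one of their slabs.

\begin{lem}\label{lem:stack}
The vertical stacks are exactly the cubic polyhedra whose vertical lines are
all crease lines of the same sign.
\end{lem}

\begin{proof}
All vertical edges are creases of sign $c$ exactly when $s$ has the
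form~\eqref{eq:stack} for some sieves $H_k$. If $H_k$ and $H_{k+1}$ share a
cell, the four cubes in these two layers over this cell and an adjacent one
surround an edge of degree $4$. Suppose instead that they are disjoint. In any
block within these two layers, the cubes of color $k+c$ are three cubes in the
lower half and one cube above one of these three. They form a star or a path
with three perpendicular steps, so the vertex is a monkey-saddle or a screw.
\end{proof}

\paragraph{Weaves.}
Coxeter's regular polyhedron $P_0=\{4,6\,|\,4\}$~\cite{Cox} has the coloring
$s_0=\maj(i,j,k)$. The translates of $s_0$ are the eight colorings
$\maj(i+a,j+b,k+c)$. A \ddefine{tower} of one of these is a rod along which
the color alternates. For instance, the vertical towers of $s_0$ are the rods
with $i\not\equiv j$. To \ddefine{push} a tower is to switch the colors of all
its cubes. We regard a tower as a closed subset of space, with four sides and
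four edge lines. Each lattice line is an edge line of exactly two towers.

A \ddefine{weave} is obtained from a translate of $s_0$ by pushing a set of
its towers, such that all three directions occur and any two pushed towers of
different directions are disjoint.

\begin{lem}\label{lem:weave}
A weave is a cubic polyhedron with flange lines in all three directions. Its
coloring determines both the translate of $s_0$ and the set of pushed towers.
\end{lem}

\begin{proof}
The pushed towers containing any one vertex are parallel. By
Lemma~\ref{lem:two}, the vertex is a monkey-saddle or a screw, and the crease
lines at a screw have the signs they had before pushing.

Some vertical tower is pushed. Some other is not, because it meets a pushed
horizontal tower. The vertical towers are connected to each other through
shared edge lines, so one such line lies between a pushed and an unpushed
tower. Its vertices are vertical screws. The same holds in the other two
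directions.

The signs at these screws determine $a$, $b$ and $c$, and hence which cubes
were switched. Distinct pushed towers share no face, so they are the
components of this set of cubes under face adjacency.
\end{proof}

\section{Planar vertices in minimal cycles}

A single planar vertex turns out to constrain the crease lines throughout
space. We first note how to recognize a columnar cycle.

\begin{lem}\label{lem:columnar}
If a minimal cycle has a crease, and all its vertical lines are flange lines,
then it is columnar.
\end{lem}

\begin{proof}
On each $2\times2$ square of a horizontal layer, $s$ agrees with one of $i$,
$i+1$, $j$, $j+1$. Any two adjacent cubes determine which one. So the same
function colors the whole layer. Functions of $i$ and of $j$ both occur, since
there is a crease.
\end{proof}

\begin{lem}\label{lem:product}
Suppose a minimal cycle has a planar vertex. After permuting the coordinates,
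there are nonempty sets $A,B\subset\Z$ such that $(x,*,z)$ is a crease line
exactly when $x\notin A$, and $(*,y,z)$ is a crease line exactly when
$y\notin B$. The set of planar vertices is $A\times B\times\Z$.
\end{lem}

\begin{proof}
By (R2), we may assume that every vertex of some vertical line $(x_0,y_0,*)$
is planar. Then none of the lines $(*,y_0,z)$ is a crease line. By (R1) at the
vertex $(x,y_0,z)$, the line $(x,*,z)$ is a crease line if and only if
$(x,y_0,*)$ is one. This condition does not involve $z$, so it defines a set
$A$, which contains $x_0$. We obtain $B$ in the same way. The last statement
follows from (R1).
\end{proof}

\begin{prop}\label{prop:planar}
A minimal cycle with a planar vertex is a union of lattice planes, is
columnar, or has the form \eqref{eq:plaid} after permuting the coordinates. In
the last case, if there are no pinches, it is a plaid.
\end{prop}

\begin{proof}
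Take $A$ and $B$ from Lemma~\ref{lem:product}. If $A=B=\Z$, every vertex is
planar, and each lattice plane is either wholly present or wholly absent. If
$B\ne\Z$, each line $(x,*,z)$ with $x\in A$ meets a crease line, and so is a
flange line by (R1). Likewise, if $A\ne\Z$, each line $(*,y,z)$ with $y\in B$
is a flange line. So if exactly one of $A,B$ equals $\Z$,
Lemma~\ref{lem:columnar} applies in a horizontal direction.

Now suppose both sets are proper, so that all horizontal lines have
degree~$2$. Choose $u$ and $v$ satisfying \eqref{eq:AB}, and put
\[
\gamma(i,j,z)=s(i,j,z-1)+s(i,j,z).
\]
The sum $\gamma(x-1,j,z)+\gamma(x,j,z)$ is $1$ exactly when $(x,*,z)$ is a
crease line, and similarly in the other direction. Hence
$\gamma(i,j,z)+u(i)+v(j)$ does not depend on $i$ or $j$.

It does not depend on $z$ either. To see this, fix $(x_0,y_0)\in A\times B$.
Each vertex $(x_0,y_0,z)$ is planar, with horizontal lines of degree $2$. So
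on its block, up to a constant, $s$ is either $k$ or $i+j$. The vertical line
has degree $0$ in the first case and $4$ in the second. Thus the same case
occurs for every $z$, and $\gamma(x_0,y_0,z)$ is constant.

Replacing $v$ by $v+1$ if necessary, we have $\gamma=u(i)+v(j)$. Therefore
\eqref{eq:plaid} holds for some function $h(i,j)$. If $x\in A$ and
$h(x-1,j)\ne h(x,j)$, the line $(x,*,z)$ would have degree $0$ (over an even
rectangle) or $4$ (over an odd one), which is impossible. The same applies to
$y\in B$, so $h$ is constant on each rectangle.

Finally, suppose there are no pinches. By Lemma~\ref{lem:plaid}, $h+u$ agrees
on any two even rectangles sharing a corner. Since $u$ and $v$ each have at
least two runs, all the even rectangles are connected through corners. So
$h+u$ is constant on them. Replacing $(u,v)$ by $(u+1,v+1)$ if necessary makes
this constant zero.
\end{proof}

\section{Crease lines in cubic polyhedra}

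A minimal cycle with no pinches and no planar vertices is a cubic polyhedron.
We classify these by comparing the signs of their crease lines.

\begin{lem}\label{lem:sign}
In a cubic polyhedron, consider two parallel crease lines at distance one. If
their common plane contains a crease line perpendicular to them, then they
have the same sign.
\end{lem}

\begin{proof}
The two lines bound a strip of lattice squares. The third line crosses this
strip along a crease, so one of the two squares of the strip at that edge is
absent. The cubes on either side of the absent square have the same color.
Both cubes are incident to both of our lines, so theirs is the majority color
at both lines in that layer.
\end{proof}

\begin{prop}\label{prop:twodir}
A cubic polyhedron with no vertical flange line is a vertical stack or is
columnar.
\end{prop}

\begin{proof}
If all vertical lines have the same sign, apply Lemma~\ref{lem:stack}.
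Otherwise we may assume that $(x_0,y_0,*)$ and $(x_0,y_0+1,*)$ have different
signs. By Lemma~\ref{lem:sign}, every line $(x_0,*,z)$ is a flange line. Each
$x$-line meets one of these, and so is a crease line. By Lemma~\ref{lem:sign}
again, the sign of $(x,y,*)$ is independent of $x$. Hence $(x,y_0,*)$ and
$(x,y_0+1,*)$ have different signs for every $x$. It follows that all
$y$-lines are flange lines, and Lemma~\ref{lem:columnar} applies.
\end{proof}

For the remaining case we use some notation that will also help in counting. A
\ddefine{labeling} assigns to each lattice plane one of the two coordinate
directions within it. A lattice line is \ddefine{free} if both planes
containing it are labeled by its direction, and is \ddefine{bound} otherwise.
Two free lines never meet, since the plane they would span has only one label.
Conversely, for any family of pairwise disjoint lattice lines, there is a
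labeling in which they are all free.

\begin{prop}\label{prop:threedir}
A cubic polyhedron with flange lines in all three directions is a weave.
\end{prop}

\begin{proof}
Choose a labeling in which all flange lines are free. Then the bound lines are
crease lines, and every vertex lies on at least two of them. Each plane is
crossed by a free line normal to it, which shows:
\begin{quote}
$(*)$ \ Every lattice plane contains bound lines in both of its directions.
\end{quote}
In particular, by Lemma~\ref{lem:sign}, parallel crease lines at distance one
always have the same sign.

The bound vertical lines are those lying in a vertical plane with a horizontal
label. They project to a union of complete rows and columns of $\Z^2$. There
is at least one row and at least one column, because there are flange lines in
both horizontal directions. This union is connected, so all bound vertical
lines have the same sign. The same is true in the other two directions. A unit
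translation changes the signs in its own direction only, so we may assume that
every bound line has sign $0$.

Call a cube \emph{switched} if $s\ne s_0$ there. A vertex on three bound lines
is a monkey-saddle with all signs $0$, so its block has no switched cube. Thus
every vertex of a switched cube lies on a free line.

Take a switched cube and a free line through one of its vertices, say
$\ell=(x,y,*)$. At every vertex of $\ell$ the horizontal lines are bound, so
\eqref{eq:two} holds on the block with $a=b=0$. Consequently our cube lies in
a vertical tower $T$ of $s_0$ with edge line $\ell$, and all cubes of $T$ are
switched. Hence every vertex of $T$ lies on a free line.

We claim that all four edge lines of $T$ are free. Suppose that one adjacent
to $\ell$, say $(x,y',*)$ with $y'=y\pm1$, is bound. For each $z$, the free
line through $(x,y',z)$ is not vertical. Nor is it $(x,*,z)$, which meets
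$\ell$. So $(*,y',z)$ is free for every $z$, contradicting $(*)$. Repeating
this argument around $T$ proves the claim.

The switched cubes therefore form a union of towers whose edge lines are all
free. Two such towers of different directions are disjoint, since otherwise
they would share a vertex lying on two free lines. All three directions occur,
because by Lemma~\ref{lem:two} each screw lies on a pushed tower parallel to
its axis.
\end{proof}

\section{Classifying discrete minimal surfaces}

We can now assemble the list. Allowing sheets to cross costs nothing, so we
include that case in the statement.

\begin{mainthm}\label{mainthm}
The minimal cycles without pinches are exactly the members of the following
five families. The discrete minimal surfaces in the cubic lattice are exactly
those which satisfy the condition on the right.
\begin{center}\rm
\begin{tabular}{ll}
family & condition for embeddedness\\ \hline
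unions of lattice planes & the planes are parallel\\
columnar cycles & $\lambda_k\ne\lambda_{k-1}+1$ for all $k$\\
plaids & every even rectangle has a side of length one\\
stacks & none\\
weaves & none
\end{tabular}
\end{center}
A coloring determines its family, its direction (where there is one) and its
parameters, with exactly two exceptions.
\begin{itemize}
\item[\rm(a)] A columnar coloring is also a stack if and only if functions of
$i$ and of $j$ alternate and at least one of the four functions is never used.
\item[\rm(b)] A coloring is a stack in two directions if and only if it comes
from a translate of $s_0$ by pushing a set of towers in the third direction.
The stacks in all three directions are the translates of $s_0$.
\end{itemize}
\end{mainthm}

\begin{proof}
Section~\ref{sec:basic} shows that all five families are minimal and have no
pinches. Conversely, consider a minimal cycle without pinches. If it has a
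planar vertex, apply Proposition~\ref{prop:planar}. If not, it is a cubic
polyhedron, and Proposition~\ref{prop:twodir} or~\ref{prop:threedir} applies.
The conditions in the table say precisely that no vertex lies on two crossing
planes.

We turn to uniqueness. Unions of planes are the only members of the list
without creases. The planar vertices of a plaid form a nonempty set containing
no complete plane. Those of a columnar cycle form a union of complete planes,
and stacks and weaves have none. Among the cycles without planar vertices,
only weaves have flange lines in all three directions. So the only possible
overlap of families is between columnar cycles and stacks.

A vertical columnar cycle is a cubic polyhedron exactly when functions of $i$
and of $j$ alternate. Its vertical lines are flange lines. The signs of its
$x$-lines are the constants $a$ for which $i+a$ is used, and similarly for its
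$y$-lines. Now (a) follows from Lemma~\ref{lem:stack}.

The direction of a columnar cycle is that of its screws, and then $s$
determines each $\lambda_k$. For a plaid, the set $A\times B\times\Z$
determines the direction and the runs. The odd rectangles are those over which
the color alternates vertically. This fixes $h$, and fixes $(u,v)$ up to
adding $1$ to both; the rule $h=u$ on even rectangles removes the ambiguity.
Weaves are covered by Lemma~\ref{lem:weave}.

Given the direction of a stack, $c$ is the sign of the lines in that
direction, and then $s$ determines each $H_k$. By Lemmas~\ref{lem:two}
and~\ref{lem:stack}, $s$ is a stack in both horizontal directions exactly when
\eqref{eq:two} holds on every block with the same $a$ and $b$. This means that
the vertical rods with $i+a=j+b$ have color $i+a$, while the color alternates
on all the others. Equivalently, $s$ comes from a translate of $s_0$ by
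pushing vertical towers. If $s$ is a vertical stack as well, every block is
$\maj(i+a,j+b,k+c)$ with the same constants. This proves (b).
\end{proof}

The first part of the next corollary is a lattice analog of the strong
halfspace theorem of Hoffman and Meeks~\cite{HM}.

\begin{cor}
Let $P$ be a discrete minimal surface which is not a union of parallel planes.
Then $P$ is connected and contains every lattice point. If $P$ omits an edge,
then it is invariant under translation by two units in some coordinate
direction.
\end{cor}

\begin{proof}
The last four families have no empty vertices. If $P$ were disconnected, each
component would be a discrete minimal surface with an empty vertex, and hence
a plane. If $P$ omits an edge, it is columnar or a plaid, and the translation
is evident from the formulas.
\end{proof}

\section{Minimal cycles with pinches}

A two-coloring of the cells of a finite or infinite rectangular board is an
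\ddefine{ice pattern} if, at each interior lattice point, at least one
diagonal pair of cells has different colors. Equivalently, exactly two of the
four edges there separate different colors. We call the point a
\ddefine{flange point} if these two edges are collinear. Each layer of a cycle
in which all edges have degree $2$ is an ice pattern.

Call three ice patterns $F_1(j,k)$, $F_2(i,k)$, $F_3(i,j)$ on $\Z^2$
\ddefine{compatible} if
\[
F_1(j,0)=F_3(0,j),\qquad F_2(i,0)=F_3(i,0),\qquad F_1(0,k)=F_2(0,k),
\]
and the lines $(*,y,z)$, $(x,*,z)$, $(x,y,*)$ through their respective flange
points are pairwise disjoint. To such a triple we associate the coloring
\begin{equation}\label{eq:ice}
\begin{split}
s(i,j,k)={}&F_1(j,k)+F_2(i,k)+F_3(i,j)\\
&+F_1(j,0)+F_2(0,k)+F_3(i,0)+F_3(0,0).
\end{split}
\end{equation}
Its layers $i=0$, $j=0$ and $k=0$ are $F_1$, $F_2$ and $F_3$.

\begin{thm}\label{thm:pinch}
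Formula \eqref{eq:ice} gives a bijection from compatible triples of ice
patterns to colorings of minimal cycles without planar vertices. Up to
permuting the coordinates, the minimal cycles are exactly these, the unions of
lattice planes, the columnar cycles, and the cycles \eqref{eq:plaid} in which
$h$ is an ice pattern on the board whose cells are the rectangles.
\end{thm}

\begin{proof}
Suppose a minimal cycle has no planar vertex. Then all edges have degree $2$
and the flange lines are disjoint, so the layers $i=0$, $j=0$, $k=0$ form a
compatible triple. In each block of Lemma~\ref{lem:vertex}, the eight colors
sum to $0$. Adding these relations over a box shows that its eight corner
cubes also have colors summing to $0$. For the box with opposite corners
$(0,0,0)$ and $(i,j,k)$, this is \eqref{eq:ice}.

Conversely, define $s$ by \eqref{eq:ice}. Each term omits a variable, so the
colors in every block sum to $0$. Thus the sum of the four colors around an
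edge is constant along each line, and a line not passing through a flange
point consists of creases. Now take a line through a flange point, say a
vertical one. Its edge in layer $0$ is a flange. At each of its vertices
$(x,y,z)$, both horizontal lines consist of creases, by compatibility. So on
that block
\[
s(i,j,z-1)+s(i,j,z)=i+j+\text{const}.
\]
Adding $i+j$ or $i+j+1$ permutes the four functions $i,i+1,j,j+1$. Hence every
edge of the line is a flange. All edges therefore have degree $2$, which
proves the first statement. The second follows from
Proposition~\ref{prop:planar} and Lemma~\ref{lem:plaid}.
\end{proof}

We recall the standard correspondence with square ice (see~\cite{Propp}).
Given an ice pattern, orient each edge separating different colors from its
even endpoint to its odd endpoint, and each other edge the opposite way. Two
arrows then enter each interior point. On a rectangular board, every such
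orientation comes from exactly two ice patterns. Let $I(a,b)$ be the number of
these orientations when there are $a\times b$ interior points, with no
condition on the boundary arrows, and put $I(a,b)=1$ if $ab=0$. We will use
the theorem that
\begin{equation}\label{eq:lieb}
\lim_{m\to\infty}I(m,m)^{1/m^2}=W:=(4/3)^{3/2}=1.5396\ldots.
\end{equation}
Lieb~\cite{Lieb} found this constant for periodic boundary conditions, and
Brascamp, Kunz and Wu~\cite{BKW} showed that free boundary conditions give the
same limit.

\section{Counting periodic surfaces}

Let $L$ be even. Let $N(L)$ be the number of discrete minimal surfaces whose
colorings are invariant under $L\Z^3$, and let $N^*(L)$ be the corresponding
number of minimal cycles. We count sets of faces, without identifying
congruent ones.

\begin{thm}\label{thm:count}
As $L\to\infty$ through even values,
\[
N(L)=(6+o(1))\,2^{L^2/2}\qquad\text{and}\qquad N^*(L)=W^{L^2+o(L^2)}.
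\]
A proportion $1-o(1)$ of the surfaces counted by $N(L)$ are obtained from a
translate of $P_0$ by pushing towers in a single direction.
\end{thm}

\begin{proof}
We count colorings, of which there are two for each cycle. Put $n=2^{L/2}$ and
$Q=n^L=2^{L^2/2}$. By the uniqueness in Main Theorem~\ref{mainthm}, a periodic
coloring without pinches has periodic parameters. Pushing towers in a given
direction yields $4Q$ periodic colorings, as we see from \eqref{eq:two}. The
three directions together yield $12Q-16$. For the statements about $N(L)$, it
suffices to show that the five families contain $(12+o(1))Q$ periodic
colorings. Unions of planes and columnar cycles contribute only $2^{O(L)}$.

\smallskip\noindent\emph{Stacks.}
There are $4n-4$ periodic sieves. Let $M$ be the symmetric $0$--$1$ matrix
recording which pairs are disjoint. The number of periodic stacks in a given
direction is $2\tr M^L$. Let $r_q$ and $c_p$ be the indicator vectors of the
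classes $R(q,\cdot)$ and $C(p,\cdot)$. Each class has $n$ members, and
$r_q\cdot c_p=1$. So the nonzero eigenvalues of
\[
M'=r_0r_1^{\top}+r_1r_0^{\top}+c_0c_1^{\top}+c_1c_0^{\top}
\]
are $n+2$, $n-2$, $-n$, $-n$. By Lemma~\ref{lem:sieve}, each row of $M-M'$ has
exactly one nonzero entry. For a coset it is $-1$, at the translate by
$(1,1)$, which $M'$ counts twice. For any other sieve it is $+1$, at the sieve
obtained by adding $1$ to $f$ or $g$. Thus $\|M-M'\|=1$. It follows that four
eigenvalues of $M$ have modulus $n+O(1)$ and the rest have modulus at most
$1$, so $\tr M^L=(4+o(1))Q$. By part (b) of the Main Theorem, the total number
of periodic stacks is
\[
3\cdot2\tr M^L-3\cdot4Q+8=(12+o(1))Q.
\]

\smallskip\noindent\emph{Plaids.}
Suppose $A$ and $B$ have $a\ge1$ and $b\ge1$ elements modulo $L$. The number
of odd rectangles modulo $L$ is
$(L-a)(L-b)/2\le L^2/2-L(a+b)/4$. There are three directions, and four pairs
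$(u,v)$ for each $(A,B)$. So the number of periodic plaids is at most
\[
12\,Q\Bigl(\sum_{a\ge1}\binom La2^{-La/4}\Bigr)^2
=12\,Q\bigl((1+2^{-L/4})^L-1\bigr)^2=o(Q).
\]

\smallskip\noindent\emph{Weaves.}
Label each plane containing a side of a pushed tower by the direction of that
tower. This is consistent, since pushed towers of different directions are
disjoint. Give every other plane the label of the nearest preceding parallel
plane so labeled. We obtain three cyclic words of length $L$. Each uses both
of its letters and has no run of length one. The Fibonacci recursion bounds
the number of such words by $O(L\varphi^L)$, where $\varphi=(1+\sqrt5)/2$.

Let $\xi$, $\eta$, $\zeta$ be the proportions of the planes normal to $x$,
$y$, $z$ which are labeled $z$, $x$, $y$, respectively. The number of free
lines modulo $L$ is
\begin{equation}\label{eq:free}
\bigl(\xi(1-\eta)+\eta(1-\zeta)+\zeta(1-\xi)\bigr)L^2=(1-\delta)L^2,
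\end{equation}
where $\delta=\xi\eta\zeta+(1-\xi)(1-\eta)(1-\zeta)$. A pushed tower has four
free edge lines, and each line is an edge line of two towers. So at most
$(1-\delta)L^2/2$ towers are available for pushing, and each labeling arises
from at most $8Q\,2^{-\delta L^2/2}$ weaves.

If two of $\xi,\eta,\zeta$ lie in $[L^{-1/3},1-L^{-1/3}]$, then
$\delta\ge L^{-2/3}$. There are at most $2^{3L}$ labelings, so these
contribute $o(Q)$. Otherwise two of the words have fewer than $L^{2/3}$ copies
of their rarer letter, and there are at most $2^{o(L)}\varphi^L$ such
labelings. We always have $\xi,\eta,\zeta\in[\epsilon,1-\epsilon]$ with
$\epsilon=2/L$. Since $\delta$ is affine in each variable, its minimum on this
cube is attained at a corner, giving $\delta\ge\epsilon(1-\epsilon)$. Hence
$\delta L^2/2\ge L-2$, and these labelings contribute at most
$2^{o(L)}(\varphi/2)^LQ=o(Q)$. This proves the statements about $N(L)$.

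\smallskip\noindent\emph{The upper bound for $N^*(L)$.}
An ice orientation extends to any larger board, so cutting into $m\times m$
pieces gives $I(a,b)\le I(m,m)^{\lceil a/m\rceil\lceil b/m\rceil}$. By
\eqref{eq:lieb}, $I(a,b)\le W^{ab+o(L^2)}$ uniformly for $a,b\le L$. In a
periodic coloring \eqref{eq:plaid}, the functions $u$, $v$ and $h$ are
periodic, so at most $2^{O(L)}I(L,L)$ of these colorings are minimal.

By Theorem~\ref{thm:pinch}, it remains to count periodic compatible triples.
Choose a periodic labeling making their flange lines free, in one of at most
$2^{3L}$ ways. Modulo $L$, the flange points of $F_r$ then lie in a product
set of some size $a_r\times b_r$, and $\sum a_rb_r\le L^2$
by~\eqref{eq:free}. At any point other than a flange point, the arrows pass
straight through along both lines. So each row or column missing the product
set has a single orientation, and deleting these rows and columns leaves an
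ice orientation on $a_r\times b_r$ points. There are thus at most
$2^{2L+1}I(a_r,b_r)$ choices for $F_r$. Multiplying gives the bound.

\smallskip\noindent\emph{The lower bound for $N^*(L)$.}
If $F$ is an $L$-periodic ice pattern, so is $F+i+j$. In the periodic coloring
$s=F(i,j)+k(i+j)$, all vertical edges therefore have degree $2$, and all
horizontal edges are creases. So it suffices to find enough patterns $F$, for
which we use the usual reflection argument. Let $m=L/2$. Among the ice
patterns on the cells $\{0,\dots,m\}^2$, at least $2^{-4m}I(m,m)$ agree on the
$4m$ boundary cells. Reflect any four of these into the four quadrants of
$\{-m,\dots,m\}^2$. They agree on the overlaps and on opposite sides, and so
define an $L$-periodic ice pattern. This gives at least
$(2^{-4m}I(m,m))^4=W^{L^2+o(L^2)}$ patterns.
\end{proof}

Since $W>\sqrt2$, almost all of the minimal cycles counted by $N^*(L)$ have
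pinches.

\subsection{Surfaces in higher-dimensional lattices}

The counts above are exponential in $L^2$ rather than in the volume of the
period box. This rigidity is special to three dimensions.

\begin{prop}
For $d\ge4$ and even $L$, the $2$-skeleton of the lattice $\Z^d$ contains at
least $2^{L^d/16}$ embedded minimal surfaces which contain every edge and are
invariant under $L\Z^d$.
\end{prop}

\begin{proof}
Give an edge in direction $m$ the name $m^+$ if its $m$th coordinate runs from
an even integer up to an odd one, and $m^-$ otherwise. The $2d$ edges at a
vertex have distinct names. Opposite edges of a square have the same name, so
each square has a pair of names. Take all squares whose names are consecutive
in the cyclic order
\[
(1^+,2^+,\dots,d^+,1^-,2^-,\dots,d^-).
\]
Every vertex link is this cycle, so we have an embedded surface containing
every edge. (It is a lift of the surface in the $2d$-cube used by
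Banchoff~\cite{Ban}.)

The $4$-cubes spanned by edges named $1^+,2^+,3^+,4^+$ partition the vertices.
In any set of these $4$-cubes, replace the squares named $1^+2^+$ and $3^+4^+$
by those named $1^+3^+$ and $2^+4^+$. At the affected vertices this just
exchanges $2^+$ and $3^+$ in the link. The result is again an embedded surface
in which all edges have degree $2$, so it is minimal. There are $L^d/16$ of
these $4$-cubes modulo $L\Z^d$.
\end{proof}

\end{document}
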